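# Stochastic Convex Optimization with Markovian Data: A Primal-Dual Perspective and Optimal Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

When the samples in stochastic convex optimization are drawn along a Markov chain, existing guarantees for Lipschitz losses multiply the usual sample complexity $1/\epsilon^2$ by the mixing time. Estimating a mean costs only the relaxation time $t_{\rm rel}$, which can be far smaller. We determine which of the two costs optimization must pay, by viewing Markov chain SGD as a primal-dual method whose dual coordinates are updated along the walk. A restarted form of SGD needs $O(t_{\rm rel}/\epsilon^2+t_{\rm unif}\log\log(1/\epsilon))$ samples, where $t_{\rm unif}$ is the uniform mixing time. With the total variation mixing time, the second term grows by a factor $\log(1/\epsilon)$. Mixing is therefore an additive cost. We also prove lower bounds against all estimators, which determine the sample complexity in terms of $t_{\rm rel}$ and $t_{\rm unif}$ up to universal constants. In particular, the iterated logarithm cannot be removed, and a bound on the relaxation time alone gives sample complexity $\Theta(t_{\rm rel}/\epsilon^4)$ for a stationary chain. The upper bound extends to smooth losses.

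## 1 Introduction

Stochastic gradient methods are often run on dependent data, such as the nodes visited by a random walk in a network (Johansson et al., 2009) or the output of a Markov chain sampler. The task is to solve

$$\min_{x\in\mathcal X}\Big\{f(x):=\sum_{z\in\mathcal Z}\pi(z)f_z(x)\Big\},\tag{P}$$

where each $f_z$ is convex and the losses $f_{z_1},f_{z_2},\dots$ are revealed along a Markov chain with stationary law $\pi$. Because $z_t$ is correlated with the current iterate, its subgradient is biased. The standard remedy is to compare with the iterate from one mixing time earlier. For Lipschitz losses, this gives accuracy $\epsilon$ after $\tilde O(t_{\rm mix}/\epsilon^2)$ samples (Duchi et al., 2012).

For linear losses, (P) reduces to mean estimation, and $O(t_{\rm rel}/\epsilon^2)$ stationary samples suffice. The relaxation time is never more than a constant times the mixing time, and it can be bounded while the mixing time is arbitrarily large. This raises the question we study: *how does the sample complexity of (P) depend on these two quantities?*

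Writing each loss through its convex conjugate turns (P) into

$$\min_{x\in\mathcal X}\max_{y}\ \sum_{z\in\mathcal Z}\pi(z)\big(\langle y^z,x\rangle-f_z^*(y^z)\big).\tag{PD}$$

There is one dual coordinate $y^z$ per state, and a subgradient evaluation at $z_t$ maximizes over that coordinate. Markov chain SGD thus performs a random walk over the dual coordinates.

**Background and Related Work.** Duchi et al. (2012) complemented their upper bound with a lower bound $\Omega(t_{\rm mix}/\epsilon^2)$. It uses a process that repeats each sample many times, so it does not separate relaxation from mixing. Dorfman and Levy (2022) obtained the upper bound without knowledge of $t_{\rm mix}$. For smooth problems, the mixing time likewise multiplies the noise term in the bounds of Even (2023) and Beznosikov et al. (2023).

Finer results exist for problems with more structure. The leading error term is governed by a long-run variance or a spectral gap in linear stochastic approximation (Mou et al., 2021), streaming PCA (Kumar and Sarkar, 2023) and square-loss regression (Ziemann et al., 2024). The same holds asymptotically for SGD near a regular minimizer (Hu et al., 2022). For general Lipschitz convex losses in arbitrary dimension, we know of neither such a bound nor an obstruction to one.

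Our starting point is the analysis of shuffled SGD by Cai, Lin and Diakonikolas (2023), who treat an epoch as a cyclic pass over the dual coordinates. They compare the dual updates with a fixed dual vector. This leaves a bilinear term containing tail sums of that vector, and the randomness of the ordering is used only on these sums. In the smooth case, strong convexity of the conjugates absorbs the remainder. They do not consider Markovian data. We use the same decomposition and control the tail sums by the classical Poisson equation (Benveniste et al., 1990). Carmon et al. (2023) also fix subgradients at an optimum, in their analysis of empirical risk minimization on independent samples.

Several other ingredients are borrowed. Chaining increasingly regularized problems follows Allen-Zhu (2018) and Feldman et al. (2020), and doubly exponential schedules appear in online learning with few switches (Cesa-Bianchi et al., 2013). Our lower bound uses norm penalties that the sample does not see, as in Shalev-Shwartz et al. (2009), and random rotations, as in Woodworth and Srebro (2016). An $\epsilon^{-4}$ lower bound on iterations is known for full-batch methods on independent data (Amir et al., 2021). Ours bounds the number of samples and holds for every estimator.

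**Contributions.** We give a first-order method whose leading term depends only on $t_{\rm rel}$, together with matching lower bounds. Table 1 summarizes the results.

*Table 1: Samples needed for expected error $\epsilon$, with unit Lipschitz constant and unit initial distance. Our lower bounds are for classes with given upper bounds on the chain parameters. The factor $\ell$, defined in Corollary 2, lies between a constant and $O(\log\log(1/\epsilon))$.*

| Paper | Complexity | Setting |
|---|---|---|
| Duchi et al. (2012); Dorfman and Levy (2022) | $\tilde O(t_{\rm mix}/\epsilon^2)$ | Lipschitz |
| **Corollary 1** | $O\big(t_{\rm rel}/\epsilon^2+t_{\rm mix}\log\frac1\epsilon\log\log\frac1\epsilon\big)$ | Lipschitz, any start |
| **Theorems 3 and 4** | $\Omega\big(t_{\rm rel}/\epsilon^2+t_{\rm mix}\log\frac1\epsilon\big)$ | Lipschitz, $t_{\rm mix}\le t_{\rm rel}/\epsilon^3$ |
| **Corollary 2** | $\Theta\big(t_{\rm rel}/\epsilon^2+\min\{t_{\rm rel}/\epsilon^4,\ t_{\rm unif}\,\ell\}\big)$ | Lipschitz, stationary start |
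| **Theorem 2** | $O\big(t_{\rm rel}(\sigma_*^2/\epsilon^2+L/\epsilon)+t_{\rm unif}\log\log\frac L\epsilon\big)$ | $L$-smooth, any start |

The improvement has a short explanation. Earlier analyses evaluate the noise at a recent iterate, so they need the chain to forget its past at every step. We evaluate it at one dual vector, which stays fixed for a whole phase. The chain must then forget its past only between phases, and $O(\log\log(1/\epsilon))$ phases suffice.

## 2 Notation and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\Pi$ for the projection onto $\mathcal X$. The state space $\mathcal Z$ is finite, and the transition matrix $P$ is irreducible but need not be reversible. None of our bounds depends on $|\mathcal Z|$ or on the dimension $d$.

Let $L^2_0(\pi)$ be the space of functions on $\mathcal Z$ with mean zero under $\pi$, and let $d_{\rm TV}(t)=\max_z\|P^t(z,\cdot)-\pi\|_{\rm TV}$. Define

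$$t_{\rm rel}=\|(I-P)^{-1}\|_{L^2_0(\pi)},\qquad t_{\rm mix}=\min\{t\ge1:d_{\rm TV}(t)\le\tfrac14\},$$

$$t_{\rm unif}=\min\Big\{t\ge1:\max_{z,z'}\Big|\frac{P^t(z,z')}{\pi(z')}-1\Big|\le\tfrac12\Big\}.$$

For reversible chains, $t_{\rm rel}$ is the inverse spectral gap. The general definition is that of Chatterjee (2023). Throughout, $\tau\ge\max\{1,t_{\rm rel}\}$ is a known bound.

We use three standard facts (Levin and Peres, 2017). First, $t_{\rm mix}\le t_{\rm unif}$. Second, $d_{\rm TV}(jt_{\rm mix})\le2^{-j}$. Third, if $P$ is reversible and its eigenvalues on $L_0^2(\pi)$ lie in $[0,1-1/\tau]$, then

$$\Big|\frac{P^t(z,z')}{\pi(z')}-1\Big|\le\frac{e^{-t/\tau}}{\min_{z''}\pi(z'')}.\tag{1}$$

Also $t_{\rm rel}\le8t_{\rm mix}$. Indeed, Riesz–Thorin interpolation gives $\|P^t\|_{L_0^2(\pi)}\le2\sqrt{d_{\rm TV}(t)}$, which is at most $1/2$ at $t=4t_{\rm mix}$, and one then sums the Neumann series.

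To treat both mixing times together, let

$$\delta(s)=\max_z\sum_{z'}\big(P^s(z,z')-2\pi(z')\big)_+.$$

Then $\delta(s)\le d_{\rm TV}(s)$, and $\delta(s)=0$ for $s\ge t_{\rm unif}$.

The first assumption is always in force.

**Assumption 1.** Each $f_z:\mathbb R^d\to\mathbb R$ is convex, $\mathcal X$ is closed and convex, and (P) has a solution $x_*$ within distance $D$ of a known point $x_0\in\mathcal X$.

We write $f_*=f(x_*)$ and add one of the following.

**Assumption 2.** Each $f_z$ is $G$-Lipschitz.

**Assumption 3.** $\mathcal X=\mathbb R^d$ and each $f_z$ is $L$-smooth. In this case, let $\sigma_*^2=\sum_z\pi(z)\|\nabla f_z(x_*)\|^2$.

## 3 Primal-Dual View of Markov Chain SGD and Improved Bounds

> **Algorithm 1: Phased Markov chain SGD (primal-dual view)**
>
> **Input:** $c_0=x_0$, budget $n$, gap $s\ge1$, number of phases $K$, parameters $\lambda_k>0$ and $b_k\ge0$.
>
> For $k=1,\dots,K$:
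> 1. Discard $s$ samples. This may be omitted for $k=1$ if the chain starts from $\pi$.
> 2. Set $m=\lfloor n2^{-k}\rfloor$ and $x_1=c_{k-1}$.
> 3. For $t=1,\dots,m$, read the next state $z$ and set
> $$y_t\in\arg\max_y\{\langle y,x_t\rangle-f_z^*(y)\},$$
> $$x_{t+1}=\arg\min_{x\in\mathcal X}\Big\{\langle y_t,x\rangle+\tfrac{\lambda_k}2\|x-c_{k-1}\|^2+\tfrac{\lambda_k(t+b_k)}2\|x-x_t\|^2\Big\}.$$
> 4. Set $c_k=x_{m+1}$.
>
> **Return** $c_K$.

The dual step selects a subgradient $y_t\in\partial f_z(x_t)$, with ties broken by a fixed rule. The primal step is a projected SGD step on a regularized loss. The algorithm reads at most $n+Ks$ samples, or $n+(K-1)s$ from a stationary start. We always use the schedule

$$\lambda_k=\lambda_14^{k-1}q^{2^{k-1}-1},\qquad\text{for which}\qquad\frac{\lambda_{k+1}}{\lambda_k^2}=\frac{4^{2-k}q}{\lambda_1}.\tag{2}$$

Consider a single phase with a fixed center $c\in\mathcal X$ and parameters $\lambda,b$. Number its states $z_1,\dots,z_m$. Let $u$ minimize $f+\frac\lambda2\|\cdot-c\|^2$ over $\mathcal X$. By the subdifferential sum rule, there are $v^z\in\partial f_z(u)$ whose mean $\bar v=\sum_z\pi(z)v^z$ satisfies

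$$\langle\bar v+\lambda(u-c),x-u\rangle\ge0\quad\text{for all }x\in\mathcal X.\tag{3}$$

Thus $(u,v)$ is a saddle point of the regularized version of (PD), and it does not depend on the states of the phase. Put

$$\xi(z)=v^z-\bar v,\qquad\sigma^2=\sum_z\pi(z)\|\xi(z)\|^2,\qquad w_t=(t+b)(x_t-u).$$

The first lemma holds for any sequence of states. The proofs for this section are in Appendix A.

**Lemma 1.** *With $\mathcal T=-\sum_{t=1}^m\langle\xi(z_t),w_t\rangle$,*

$$\|w_{m+1}\|^2\le\|w_1\|^2+\frac1{\lambda^2}\sum_{t=1}^m\|y_t-\bar v\|^2-\frac2\lambda\sum_{t=1}^m(t+b)\langle y_t-v^{z_t},x_t-u\rangle+\frac2\lambda\mathcal T.$$

*Each inner product $\langle y_t-v^{z_t},x_t-u\rangle$ is nonnegative. Under Assumption 3, it is at least $\|y_t-v^{z_t}\|^2/L$.*

Only $\mathcal T$ requires information about the chain. Summation by parts pairs the primal increments with tail sums of the fixed function $\xi$, and these are controlled by the relaxation time.

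**Lemma 2.** *If $z_1\sim\pi$, then $\mathbb E\mathcal T\le2\tau\sigma\sum_{t=1}^{m-1}\big(\mathbb E\|w_{t+1}-w_t\|^2\big)^{1/2}$.*

### 3.1 Nonsmooth Minimization

For Lipschitz losses, the increments of $w_t$ are bounded.

**Lemma 3.** *Under Assumption 2 with $b=0$, we always have $\|x_{m+1}-u\|\le2G/\lambda$. If $z_1\sim\pi$, then*

$$\mathbb E\|x_{m+1}-u\|^2\le\frac{20\tau G^2}{\lambda^2(m+1)}.$$

Each phase therefore ends close to a good point, and the next phase searches a smaller neighborhood of its output.

**Theorem 1.** *Under Assumptions 1 and 2, let $n\ge\tau$, $K\ge1$ and $\delta(s)\le\tau/n$. Use (2) with $q=(n/\tau)^{2^{-K}}$, $\lambda_1=16(G/D)\sqrt{q\tau/n}$ and $b_k=0$. Then, from any initial state,*

$$\mathbb Ef(c_K)-f_*\le30\,GD\Big(\frac\tau n\Big)^{(1-2^{-K})/2}.$$

*If $K=1$ and the chain starts from $\pi$, the condition on $s$ is not needed.*

One phase gives the exponent $1/4$, two give $3/8$, and the exponent approaches $1/2$ geometrically.

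**Corollary 1.** *For $\epsilon\le1/30$ and any initial state, Algorithm 1 reaches expected error $\epsilon GD$ with*

$$O\Big(\frac{\tau}{\epsilon^2}+\min\Big\{t_{\rm unif},\ t_{\rm mix}\log\frac1\epsilon\Big\}\log\log\frac1\epsilon\Big)$$

*samples and $O(\tau/\epsilon^2)$ subgradient evaluations.*

Since $t_{\rm rel}\le8t_{\rm mix}$, this is never worse than $O(t_{\rm mix}/\epsilon^2)$ when $\tau=\max\{1,t_{\rm rel}\}$.

### 3.2 Smooth Minimization

For smooth losses, the increments need not be bounded. The dual retraction term in Lemma 1 absorbs them, so we need a variance bound only at $x_*$.

**Lemma 4.** *Under Assumption 3, let $b=2\tau L/\lambda$ and $\Phi=f(u)+\frac\lambda2\|u-c\|^2-f_*$. If $z_1\sim\pi$, then*

$$\mathbb E\|x_{m+1}-u\|^2\le\frac{\tau(16\sigma_*^2+38L\Phi)}{\lambda^2(m+1)}.$$

**Theorem 2.** *Under Assumptions 1 and 3, let $\epsilon>0$. Use (2) with $q=2$, $\lambda_1=\epsilon/(4D^2)$ and $b_k=2\tau L/\lambda_k$, and take*

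$$s=t_{\rm unif},\qquad n=40000\,\tau D^2\frac{\sigma_*^2+L\epsilon}{\epsilon^2},\qquad K=\Big\lceil\log_2\log_2\Big(4+\frac{2LD^2}\epsilon\Big)\Big\rceil.$$

*Then $\mathbb Ef(c_K)-f_*\le\epsilon$ from any initial state, after at most $n+Kt_{\rm unif}$ samples.*

## 4 Lower Bounds

An *estimator* is any measurable, possibly randomized, rule that sees the states $z_1,\dots,z_T$ and the entire functions $f_{z_1},\dots,f_{z_T}$, and returns $\hat x\in\mathcal X$. It knows $\mathcal X$, $x_0$, $G$, $D$ and the bounds on the chain parameters. All chains in this section are reversible and start from $\pi$. Proofs are in Appendix B.

The obstruction is easiest to see when $T$ is below the mixing time. Give each state a linear loss consisting of a common signal of size $\theta$ and a private orthogonal noise direction. Let each state also penalize the noise directions of all states far from it. A short walk visits $M$ mutually close states, so it never sees a penalty on its own noise. Using these states to move a unit distance along the signal picks up noise of norm $1/(\theta\sqrt M)$, which the population does penalize. The gain and the penalty balance at $\theta=M^{-1/4}$.

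A longer walk does see the penalty. We then hide the penalty behind further noise, and repeat this $K$ times. To state the result, fix a symmetric, irreflexive relation "far" on $N$ states. Call a set $S$ of states *$(M,K)$-confined* if:

1. $|S|\le M$;
2. $S$ does not contain $K+1$ pairwise far states;
3. at least $N/2$ states are far from every state of $S$.

**Lemma 5.** *Let $\pi$ be uniform on $N\ge256M$ states, with $M,K\ge1$. For every random sequence $z_1,\dots,z_T$ and every estimator, there are losses satisfying Assumptions 1 and 2 such that*

$$\mathbb Ef(\hat x)-f_*\ge\frac{GD}8(16M)^{-(1-2^{-K})/2}\cdot\mathbb P\big(\{z_1,\dots,z_T\}\text{ is }(M,K)\text{-confined}\big).$$

A lazy walk on an expander is confined with $M=O(T/t_{\rm rel})$ and $K=O(1+T/t_{\rm unif})$. This gives the counterpart of Theorem 1.

**Theorem 3.** *Let $\tau\ge4$, and let $W\ge2\tau$ and $T\ge\tau$ be integers. Put $K=1+\lfloor24T/W\rfloor$. For every estimator, there is an instance satisfying Assumptions 1 and 2, with $t_{\rm rel}\le\tau$ and $t_{\rm unif}\le W$, such that*

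$$\mathbb Ef(\hat x)-f_*\ge\frac{GD}{144}\Big(\frac\tau T\Big)^{(1-2^{-K})/2}.$$

Let $T_*(\epsilon)$ be the least $T$ for which some estimator has expected error at most $\epsilon GD$ on all such instances with a stationary start.

**Corollary 2.** *For $\tau\ge4$, integer $W\ge2\tau$ and $0<\epsilon\le144^{-2}$,*

$$T_*(\epsilon)=\Theta\Big(\frac\tau{\epsilon^2}+\min\Big\{\frac\tau{\epsilon^4},\ W\ell\Big\}\Big),\qquad\ell=\ln\Big(2+\frac{\ln(1/\epsilon)}{\ln(2+W\epsilon^2/\tau)}\Big),$$

*with universal constants. Algorithm 1 attains this bound, and the result is the same whether or not the chains are required to be reversible.*

Three regimes deserve mention. If $W\log\log(1/\epsilon)\le\tau/\epsilon^2$, convex losses cost no more than linear ones. If $W$ is of order $\tau/\epsilon^2$, the complexity is $\Theta(W\log\log(1/\epsilon))$. With no bound on the mixing time, it is $\Theta(\tau/\epsilon^4)$.

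For the total variation mixing time, the extra logarithm in Corollary 1 is also needed.

**Theorem 4.** *Let $\tau\ge4$, and let $W\ge4$ and $T\ge\tau$ be integers. For every estimator, there is an instance satisfying Assumptions 1 and 2, with $t_{\rm rel}\le\tau$ and $t_{\rm mix}\le W$, such that*

$$\mathbb Ef(\hat x)-f_*\ge\frac{GD}{144}\,e^{-4T/W}\Big(\frac\tau T\Big)^{1/4}.$$

*Consequently, for sufficiently small $\epsilon$ and $2\tau\le W\le\tau/\epsilon^3$, error $\epsilon GD$ requires $\Omega(\tau/\epsilon^2+W\log(1/\epsilon))$ samples.*

## 5 Examples and Discussion

For a lazy walk on a bounded-degree expander with $N$ nodes, $t_{\rm rel}=O(1)$ and both mixing times are $\Theta(\log N)$. The bound $\tilde O(\log N/\epsilon^2)$ becomes $O(1/\epsilon^2+\log N\log\log(1/\epsilon))$.

For a queue with capacity $N$, modeled as a lazy walk with constant drift toward zero, $t_{\rm rel}=O(1)$ and both mixing times are $\Theta(N)$. The bound $\tilde O(N/\epsilon^2)$ becomes $O(1/\epsilon^2+N\log\log(1/\epsilon))$.

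Some questions remain. Our characterization is exact up to constants for $t_{\rm unif}$. For $t_{\rm mix}$, in the range of Theorem 4, a factor $\log\log(1/\epsilon)$ separates the additive terms. We prove no lower bound for smooth losses. Our hard instances have exponentially large dimension, and we do not know whether polynomial dimension suffices. Finally, Algorithm 1 needs bounds on the chain parameters, which the method of Dorfman and Levy (2022) does not.

# Supplementary Material

**Outline.** Appendix A proves the upper bounds of Section 3. Appendix B proves the lower bounds of Section 4 and the characterization in Corollary 2.

## A Omitted Proofs from Section 3

### A.1 The primal-dual estimates

**Proof of Lemma 1.** The primal step and condition (3) give, respectively,

$$x_{t+1}=\Pi\Big(\frac{c+(t+b)x_t-y_t/\lambda}{t+b+1}\Big),\qquad u=\Pi\Big(\frac{c+(t+b)u-\bar v/\lambda}{t+b+1}\Big).\tag{4}$$

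Since $\Pi$ is nonexpansive, $\|w_{t+1}\|\le\|w_t-(y_t-\bar v)/\lambda\|$. Square this, split $y_t-\bar v=(y_t-v^{z_t})+\xi(z_t)$ in the cross term, and sum over $t$. This proves the displayed inequality.

For the remaining claims, write $z=z_t$. The dual step gives $x_t\in\partial f_z^*(y_t)$, and $u\in\partial f_z^*(v^z)$ by the choice of $v$. Hence

$$f_z^*(v^z)\ge f_z^*(y_t)+\langle x_t,v^z-y_t\rangle,\qquad f_z^*(y_t)\ge f_z^*(v^z)+\langle u,y_t-v^z\rangle.$$

Adding these gives nonnegativity. Under Assumption 3, $f_z^*$ is $1/L$-strongly convex, so each right-hand side gains $\|y_t-v^z\|^2/(2L)$. ∎

**Proof of Lemma 2.** Let $\Delta_i=w_i-w_{i-1}$ for $i\ge2$. Then

$$\mathcal T=-\Big\langle w_1,\sum_{t=1}^m\xi(z_t)\Big\rangle-\sum_{i=2}^m\Big\langle\Delta_i,\sum_{t=i}^m\xi(z_t)\Big\rangle.$$

The first term has mean zero, because $w_1$ is deterministic and the chain is stationary.

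Let $h=(I-P)^{-1}\xi$, taken coordinatewise, so that $\|h\|_{L^2(\pi)}\le\tau\sigma$. By the Markov property,

$$\mathbb E\Big[\sum_{t=i}^m\xi(z_t)\,\Big|\,z_1,\dots,z_i\Big]=\sum_{j=0}^{m-i}(P^j\xi)(z_i)=(h-P^{m-i+1}h)(z_i).$$

This has $L^2$ norm at most $2\tau\sigma$, since $z_i\sim\pi$ and $P$ is a contraction on $L^2(\pi)$. The vector $\Delta_i$ is determined by $z_1,\dots,z_{i-1}$. Conditioning and applying Cauchy–Schwarz to each term proves the lemma. ∎

We now record two facts about the sequence of phases. Let $u_k$ be the point $u$ of phase $k$, and set

$$\Phi_k=f(u_k)+\tfrac{\lambda_k}2\|u_k-c_{k-1}\|^2-f_*,\qquad r_k^2=\mathbb E\|c_k-u_k\|^2.$$

Comparing $u_1$ with $x_*$, and $u_{k+1}$ with $u_k$, gives

$$\Phi_1\le\tfrac{\lambda_1}2D^2,\qquad\mathbb E\Phi_{k+1}\le\mathbb E\Phi_k+\tfrac{\lambda_{k+1}}2r_k^2.\tag{5}$$

Next, condition on the history up to the first sample $z$ discarded in phase $k$. This fixes $c_{k-1}$, $u_k$ and $\Phi_k$. The first state used in the phase has law $P^s(z,\cdot)$. Let $\psi(z')\ge0$ be the conditional mean of $\|c_k-u_k\|^2$ when that state is $z'$. By the definition of $\delta$,

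$$\sum_{z'}P^s(z,z')\psi(z')\le2\sum_{z'}\pi(z')\psi(z')+\delta(s)\max_{z'}\psi(z').\tag{6}$$

The sum on the right is the stationary expectation bounded in Lemmas 3 and 4. In the first phase of a stationary chain, those lemmas apply directly.

### A.2 Omitted proofs from Section 3.1

**Proof of Lemma 3.** All subgradients have norm at most $G$, so $\sigma\le G$ and $\|y_t-\bar v\|\le2G$. By (4) and induction, $\|x_t-c\|\le G/\lambda$. By (3), $u=\Pi(c-\bar v/\lambda)$, so $\|u-c\|\le G/\lambda$. Hence $\|x_t-u\|\le2G/\lambda$ and $\|w_1\|\le G/\lambda$.

Since $x_t=\Pi(x_t)$, equation (4) also gives

$$(t+1)\|x_{t+1}-x_t\|\le\|c-x_t-y_t/\lambda\|\le2G/\lambda.$$

Therefore $w_{t+1}-w_t=(t+1)(x_{t+1}-x_t)+(x_t-u)$ has norm at most $4G/\lambda$. Lemmas 1 and 2 now yield

$$\lambda^2\,\mathbb E\|w_{m+1}\|^2\le G^2(1+4m+16\tau m)\le20\tau G^2(m+1).$$

Divide by $\lambda^2(m+1)^2$. ∎

**Proof of Theorem 1.** Write $\nu=n/\tau$ and $\eta=\sqrt{q/\nu}=\nu^{-(1-2^{-K})/2}$, so that $\lambda_1=16G\eta/D$. In phase $k$ we have $m+1>n2^{-k}$. Lemma 3, inequality (6) and $\delta(s)\le1/\nu$ give

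$$r_k^2\le\frac{G^2}{\lambda_k^2}\cdot\frac{40\cdot2^k+4}\nu\le\frac{42\cdot2^kG^2}{\nu\lambda_k^2}.$$

By (2),

$$\frac{\lambda_{k+1}}2r_k^2\le\frac{21\cdot2^kG^2}\nu\cdot\frac{4^{2-k}q}{\lambda_1}=21\cdot2^{-k}GD\eta.$$

Thus (5) gives $\mathbb E\Phi_K\le(8+21)GD\eta$.

Since $q^{2^{K-1}}=\sqrt\nu$, we have $\lambda_K=4^{K+1}(G/D)\,\eta\sqrt\nu/q$. It follows that

$$Gr_K\le\sqrt{42}\;2^{K/2}\,4^{-K-1}GD\eta\le GD\eta.$$

Finally, $f(c_K)-f_*\le\Phi_K+G\|c_K-u_K\|$. Taking expectations gives the bound $30GD\eta$. ∎

**Proof of Corollary 1.** Put $\epsilon'=\epsilon/30$. For any $\Gamma\ge2$, choose

$$n=\frac{\tau\Gamma}{\epsilon'^2},\qquad K=\Big\lceil\log_2\Big(1+\frac{2\ln(1/\epsilon')}{\ln\Gamma}\Big)\Big\rceil.\tag{7}$$

Then $\ln\nu\le2^K\ln\Gamma$, so $q\le\Gamma$ and $\eta\le\epsilon'$. By Theorem 1, the error is at most $\epsilon GD$. Now take $\Gamma=2$, and let $s$ be the smaller of $t_{\rm unif}$ and $t_{\rm mix}\lceil\log_2\nu\rceil$. Either choice gives $\delta(s)\le1/\nu$. ∎

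### A.3 Omitted proofs from Section 3.2

**Proof of Lemma 4.** Here $\Pi$ is the identity, so (4) gives $w_{t+1}-w_t=-(y_t-\bar v)/\lambda$. Let $\gamma_t^2=\mathbb E\|y_t-v^{z_t}\|^2$. Then $\mathbb E\|y_t-\bar v\|^2\le(\gamma_t+\sigma)^2$. Since $2\lambda(t+b)/L\ge4\tau$, Lemmas 1 and 2 give

$$\lambda^2\,\mathbb E\|w_{m+1}\|^2\le\lambda^2(1+b)^2\|c-u\|^2+\sum_{t=1}^m\Big[(\gamma_t+\sigma)^2+4\tau\sigma(\gamma_t+\sigma)-4\tau\gamma_t^2\Big].$$

Each bracket is at most $(2-2\tau)\gamma_t^2+(2+6\tau)\sigma^2\le8\tau\sigma^2$. Dividing by $\lambda^2(m+1+b)^2$, we obtain

$$\mathbb E\|x_{m+1}-u\|^2\le\frac{\lambda^2(1+b)\|c-u\|^2+8\tau\sigma^2}{\lambda^2(m+1)}.$$

It remains to bound the numerator. We have

$$\lambda^2\|c-u\|^2=\|\nabla f(u)\|^2\le2L\Phi,\qquad\lambda^2b\|c-u\|^2=2\tau L\lambda\|c-u\|^2\le4\tau L\Phi.$$

Convexity, smoothness and $\nabla f(x_*)=0$ also give

$$\sigma^2\le2\sigma_*^2+2\sum_z\pi(z)\|\nabla f_z(u)-\nabla f_z(x_*)\|^2\le2\sigma_*^2+4L\Phi.$$

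The numerator is therefore at most $\tau(16\sigma_*^2+38L\Phi)$. ∎

**Proof of Theorem 2.** Let $V^2=\sigma_*^2+L\epsilon$ and $\nu=n/\tau$. We show by induction that $\mathbb E\Phi_k\le\epsilon/4$. By (5), $\Phi_1\le\epsilon/8$.

Suppose the claim holds through phase $k$. Lemma 4 and (6), with $\delta(s)=0$, give $r_j^2\le76\cdot2^jV^2/(\nu\lambda_j^2)$ for $j\le k$. By (2),

$$\lambda_{j+1}r_j^2\le9728\cdot2^{-j}\frac{V^2D^2}{\nu\epsilon}\le2^{-j}\frac\epsilon4.$$

Summing in (5) gives $\mathbb E\Phi_{k+1}\le\epsilon/8+\epsilon/8$, which completes the induction.

The choice of $K$ ensures $\lambda_{K+1}\ge L$, so $Lr_K^2\le\epsilon/8$. By smoothness and Young's inequality,

$$f(c_K)-f_*\le f(u_K)-f_*+\frac{\|\nabla f(u_K)\|^2}{2L}+L\|c_K-u_K\|^2\le2\Phi_K+L\|c_K-u_K\|^2.$$

The expectation of the right-hand side is at most $5\epsilon/8$. ∎

## B Omitted Proofs from Section 4

### B.1 The hard losses

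**Proof of Lemma 5.** We construct $4$-Lipschitz losses, with $\mathcal X$ the unit ball and $x_0=0$. Rescaling then multiplies the error by $GD/4$.

*Construction.* A *word* is a sequence of at most $K+1$ pairwise far states. This includes the empty word $\varnothing$. Write $|\omega|$ for the length of $\omega$ and $\omega z$ for $\omega$ followed by $z$. Index the coordinates of $\mathbb R^d$ by words, with basis vectors $e_\omega$. For $0\le j\le K$, put

$$\theta_j=(16M)^{-(1-2^{j-K})/2}\le1,\qquad p_j=\frac{\theta_j}{(4\sqrt M)^j}.$$

For $j<K$ we have $\theta_{j+1}=4\sqrt M\,\theta_j^2$, and hence $p_{j+1}=\theta_jp_j$.

Whenever $\omega z$ is a word, let $a_{\omega,z}=\theta_{|\omega|}e_\omega+e_{\omega z}$. Define

$$f_z(x)=-\langle a_{\varnothing,z},x\rangle+\Big(\sum_{\omega\ne\varnothing:\ \omega z\text{ is a word}}\langle a_{\omega,z},x\rangle^2\Big)^{1/2}.$$

The first term is $\sqrt2$-Lipschitz. The second is the norm of a sum of two linear maps, each of operator norm at most one. So $f_z$ is convex and $4$-Lipschitz. Also, $f_*\le f(e_\varnothing)=-\theta_0$.

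*A dual certificate.* Let $S$ be $(M,K)$-confined, and let

$$V=\operatorname{span}\{a_{\omega,z}:z\in S,\ \omega z\text{ is a word}\}.$$

We claim that

$$f(x)\ge-\theta_0/2\quad\text{for all }x\in V\text{ with }\|x\|\le1.\tag{8}$$

Let $\Omega$ be the set of words whose letters all lie in $S$, including $\varnothing$. These words have length at most $K$, and at most $M^j$ of them have length $j$. Define

$$y=\sum_{\omega\in\Omega}(-1)^{|\omega|+1}p_{|\omega|}\,e_\omega.$$

Take $z\in S$ such that $\omega z$ is a word. If $\omega\notin\Omega$, then $y_\omega=y_{\omega z}=0$. If $\omega\in\Omega$ has length $j$, then $\omega z\in\Omega$ and $\langle y,a_{\omega,z}\rangle=\pm(\theta_jp_j-p_{j+1})=0$. Hence $y\perp V$.

Let $\mathcal Z'$ be the set of states far from every state of $S$, and let $\rho=|\mathcal Z'|/N\ge1/2$. For $\omega\in\Omega\setminus\{\varnothing\}$, put $\beta_\omega=y_\omega/(\rho\theta_{|\omega|})$. Then

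$$\sum_\omega\beta_\omega^2\le4\sum_{j\ge1}\frac{M^j}{(16M)^j}<1.$$

If $z\in\mathcal Z'$, then $\omega z$ is a word for every $\omega\in\Omega$. By Cauchy–Schwarz, the second term of $f_z$ is then at least $\sum_\omega\beta_\omega\langle a_{\omega,z},x\rangle$. For the other states, it is at least zero. Averaging over $z$ and using $y_\varnothing=-\theta_0$, we get

$$f(x)\ge\langle y,x\rangle-\frac1N\sum_{z\in\mathcal Z}x_{\varnothing z}+\frac1N\sum_{z\in\mathcal Z'}\sum_{\omega\in\Omega\setminus\{\varnothing\}}\beta_\omega x_{\omega z}.$$

Within each of the last two terms the coordinates are distinct, so each term has absolute value at most $\|x\|/\sqrt N$. Since $N\ge256M$ and $\theta_0\ge(16M)^{-1/2}$, we have $2/\sqrt N\le\theta_0/2$. Together with $y\perp V$, this proves (8).

*Reduction to the subspace.* Draw $U$ from the Haar measure on the orthogonal group, independently of the states, and use the losses $x\mapsto f_z(U^\top x)$. Condition on the states and on the estimator's randomness, and suppose that $S=\{z_1,\dots,z_T\}$ is confined.

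Let $\Pi_V$ be the orthogonal projection onto $V$, and let $R=2\Pi_V-I$. For $z\in S$, the value $f_z(x)$ depends only on $\Pi_Vx$, so $f_z\circ R=f_z$. The rotations $U$ and $UR$ therefore produce the same observations and the same output $\hat x$. They also have the same law. By convexity and (8),

$$\mathbb E_Uf(U^\top\hat x)=\mathbb E_U\frac{f(U^\top\hat x)+f(RU^\top\hat x)}2\ge\mathbb E_Uf(\Pi_VU^\top\hat x)\ge-\frac{\theta_0}2.$$

So the conditional expected error is at least $\theta_0/2$ when $S$ is confined, and it is nonnegative otherwise. Some fixed $U$ attains at least the average error. Rescaling completes the proof. ∎

### B.2 The hard chains

Marcus, Spielman and Srivastava (2018) proved that for every even $N$ and every $\Delta\ge3$, there is a $\Delta$-regular bipartite multigraph on $N$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt{\Delta-1}$. Take $\Delta=16$ and let $Q$ be the simple random walk on this graph. Its second largest eigenvalue is below $1/2$. For $\tau\ge4$, define

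$$P_0=(1-2/\tau)I+(2/\tau)Q.$$

This chain is reversible with uniform $\pi$. Its eigenvalues on $L^2_0(\pi)$ lie in $[0,1-1/\tau]$, so $t_{\rm rel}\le\tau$.

Put $\nu=T/\tau\ge1$ and $M=5\nu$. By Markov's inequality, with probability at least $1/2$ the walk makes at most $4\nu$ moves of type $Q$. It then visits at most $M$ states. A ball of radius $r$ in the graph contains at most $17^r$ states.

**Proof of Theorem 3.** Let $E=e^{W/(2\tau)}$. We distinguish two cases.

*Case 1: $E\ge16M$.* Use $P_0$ with $N=2\lfloor E^2/4\rfloor$. Then $E^2/4\le N\le E^2/2$. By (1), $t_{\rm unif}\le W$. Moreover, $N\ge64M^2\ge256M$.

Call two states far if their graph distance exceeds $r=\lfloor W/(6\tau)\rfloor$. Then $17^r\le E$. Suppose the walk makes at most $4\nu$ moves. At most $ME\le N/2$ states lie within distance $r$ of the visited set. If the walk visits $j$ pairwise far states, then $(j-1)(r+1)\le4\nu$. This gives $j-1\le24T/W$, and hence $j\le K$.

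The visited set is therefore $(M,K)$-confined with probability at least $1/2$. Lemma 5 gives error at least

$$\frac{GD}{16}(80\nu)^{-(1-2^{-K})/2}\ge\frac{GD}{144}\,\nu^{-(1-2^{-K})/2}.$$

*Case 2: $E<16M$.* Now $K>24T/W>12\nu/\ln(80\nu)\ge\ln\nu$, so $\nu^{2^{-K-1}}\le2$. It suffices to prove a lower bound of $GD/(8\sqrt\nu)$, for which we use a standard two-point argument.

Take $G=D=1$, $\mathcal X=[-1,1]$, $\mathcal Z=\{\pm1\}$ and $f_z(x)=-zx$. Let $\alpha=1/(4\sqrt\nu)$ and $\pi_\pm(1)=(1\pm\alpha)/2$. At each step, the chain redraws its state from $\pi_\pm$ with probability $1/\tau$, and otherwise stays in place. It is reversible with $t_{\rm rel}=\tau$, and (1) gives $t_{\rm unif}\le W$.

The redraw times have the same law under both hypotheses. The expected number of draws, including the initial one, is at most $2\nu$. Each draw contributes relative entropy $\alpha\ln\frac{1+\alpha}{1-\alpha}\le3\alpha^2$. The two laws of the observations thus have relative entropy at most $3/8$. By Pinsker's inequality, their total variation distance is at most $1/2$.

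The errors under the two hypotheses are $\alpha(1\mp\hat x)$. Their average expectation is

$$\alpha\Big(1-\frac{\mathbb E_+\hat x-\mathbb E_-\hat x}2\Big)\ge\frac\alpha2=\frac1{8\sqrt\nu}.\qquad∎$$

**Proof of Theorem 4.** Let $r=\lfloor4\nu\rfloor$, and again call states far if their distance exceeds $r$. Choose an even $N\ge\max\{256M,\ 2M\cdot17^r\}$. Consider the chain that redraws its state from $\pi$ with probability $2/W$, and otherwise takes a step of $P_0$. It is reversible and has $t_{\rm rel}\le\tau$. Since $d_{\rm TV}(W)\le e^{-2}$, it also has $t_{\rm mix}\le W$.

With probability at least $\frac12(1-2/W)^T\ge\frac12e^{-4T/W}$, there is no redraw and there are at most $4\nu$ moves. The visited set is then $(M,1)$-confined, and Lemma 5 gives the stated bound.

For the consequence, Theorem 3 and $t_{\rm mix}\le t_{\rm unif}$ give $T=\Omega(\tau/\epsilon^2)$. If $\tau\le T\le W\ln(1/\epsilon)/32$ and $W\le\tau/\epsilon^3$, then the bound just proved is at least

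$$\frac{GD\,\epsilon^{7/8}}{144\,(\ln(1/\epsilon))^{1/4}}.$$

This exceeds $\epsilon GD$ for all sufficiently small $\epsilon$. ∎

### B.3 The sample complexity

**Proof of Corollary 2.** Write $H=2+W\epsilon^2/\tau$.

*Upper bound.* Theorem 1 with $K=1$ uses $O(\tau/\epsilon^4)$ samples. Alternatively, take $s=W$ and use (7) with $\Gamma=H$. Then $n=O(\tau/\epsilon^2+W)$ and $K=O(\ell)$, for a total of $O(\tau/\epsilon^2+W\ell)$ samples.

*Lower bound.* Let $T=T_*(\epsilon)$. We have $T\ge\tau$, since otherwise $\lceil\tau\rceil$ samples would suffice, which Theorem 3 rules out. Put $\nu=T/\tau$, $\bar\epsilon=144\epsilon\le\sqrt\epsilon$ and $K=1+\lfloor24T/W\rfloor$. Theorem 3 gives

$$\nu\bar\epsilon^2\ge\nu^{2^{-K}}\ge1.\tag{9}$$

In particular, $T\ge\tau/\bar\epsilon^2$. If $K=1$, then (9) gives $T\ge\tau/\bar\epsilon^4$, and we are done.

Suppose $K\ge2$. Then $WK/48\le T\le WK/24$. The upper bound on $T$ gives $\nu\bar\epsilon^2\le864KH$, so $\ln(\nu\bar\epsilon^2)\le7K\ln H$. On the other hand, (9) gives

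$$\ln(\nu\bar\epsilon^2)\ge2^{-K}\ln\nu\ge2^{-K}\ln(1/\epsilon).$$

Combining the two estimates,

$$2+\frac{\ln(1/\epsilon)}{\ln H}\le2+7K2^K\le8^K.$$

Thus $\ell\le K\ln8$, and $T\ge WK/48\ge W\ell/100$. ∎
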